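# Flat modules over Noetherian rings are built from localizations, and the Optimistic Conjectures hold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Positselski and Slávik proved that over a commutative Noetherian ring with countable spectrum, every flat module is a direct summand of a transfinite extension of localizations of the ring. We prove this for every commutative Noetherian ring. For a finitely generated algebra over an arbitrary field, finitely many explicit localizations and a finite filtration suffice. We also prove both Optimistic Conjectures of Positselski and Slávik, the second under a weaker hypothesis and with a stronger conclusion. Finally, we show that their bound $\mu(d)$ on the number of multiplicative subsets is optimal.

## 1. Introduction

All rings are commutative. A *localization* of $R$ is a module $S^{-1}R$, where $S$ is a multiplicative subset, possibly containing zero-divisors. A module $C$ is *cotorsion* if $\operatorname{Ext}^1_R(F,C)=0$ for all flat $F$.

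For a set $\mathcal L$ of modules, let $\langle\mathcal L\rangle$ be the class of direct summands of transfinite extensions of modules from $\mathcal L\cup\{R\}$. By the Eklof–Trlifaj theorem [GT, Corollary 6.14],

$$F\in\langle\mathcal L\rangle\iff \operatorname{Ext}^1_R(F,C)=0\text{ for every }C\text{ with }\operatorname{Ext}^1_R(\mathcal L,C)=0. \tag{1}$$

When $\mathcal L$ consists of the localizations at countable subsets, these modules $F$ are called *quite flat* and these modules $C$ *almost cotorsion*.

Write $[m]=\{1,\dots,m\}$. Given multiplicative subsets $S_1,\dots,S_m$ and $J\subset[m]$, let $S_J$ be the multiplicative subset generated by the $S_j$ with $j\in J$. For $\mathbf s=(s_i\in S_i)_{i\notin J}$, put $R_{J,\mathbf s}=S_J^{-1}R/(\mathbf s)$. The modules in $\langle S_J^{-1}R:J\subset[m]\rangle$ are called *$\mathbf S^\times$-strongly flat*.

### Previously known results

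**Noetherian rings.** Positselski and Slávik proved that if $R$ is Noetherian with countable spectrum, then all flat modules are quite flat [PS, Theorem 1.17]. Hrbek, Positselski and Slávik proved that countably generated flat modules over any Noetherian ring are quite flat [HPS].

For arbitrary flat modules over a Noetherian ring there is a numerical result of Raynaud and Gruson: flat modules and localizations have the same supremum of projective dimensions ([RG, Théorème II.3.3.1], quoted here from [PS, Theorem 8.7]).

**Finitely many localizations.** Suppose $R$ is Noetherian of dimension $d$ with countable spectrum. Then there are $\mu(d)=d+(d-2)+(d-4)+\cdots$ multiplicative subsets for which all flat modules are $\mathbf S^\times$-strongly flat [PS, Theorem 1.16]. This uses $2^{\mu(d)}$ localizations.

**The Optimistic Conjectures.** Suppose $\operatorname{pd}_R S_J^{-1}R\le1$ for all $J$. Conjecture 1.9 of [PS] says that a flat module $F$ is $\mathbf S^\times$-strongly flat if and only if every $R_{J,\mathbf s}\otimes F$ is projective over $R_{J,\mathbf s}$. Conjecture 1.1 of [PS] is the case $m=1$.

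The conjectures were proved when, for each $j$, either $S_j$ is countable or the $S_j$-torsion of $R$ is bounded [PS, Theorem 1.10]. For $m=1$ they were also proved when all the rings $R/sR$ are semilocal of dimension zero [BP, Proposition 7.13]. That last result was extended to flat epimorphisms in [P].

### New results

**Theorem A.** *Let $R$ be any Noetherian ring. Every flat $R$-module is a direct summand of a transfinite extension of localizations of $R$. Equivalently, $C$ is cotorsion if and only if $\operatorname{Ext}^1_R(S^{-1}R,C)=0$ for all multiplicative subsets $S$.*

*More precisely, if $\kappa$ is an infinite cardinal, every flat module with at most $\kappa$ generators belongs to $\langle S^{-1}R:|S|\le\kappa\rangle$.*

The case $\kappa=\aleph_0$ is the theorem of [HPS]. If the spectrum is countable, every localization is a localization at a countable subset [PS, Lemma 8.6], so we recover [PS, Theorem 1.17]. The Raynaud–Gruson equality is also a consequence. Theorem 3.5 determines exactly which rings with Noetherian spectrum satisfy the first assertion.

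Let $(U_J)_{J\in\mathcal J}$ be a finite family of localizations. A module is *of type* $(U_J)_{J\in\mathcal J}$ if it has a finite filtration with one successive quotient for each $J$, that quotient being a free $U_J$-module (possibly zero).

**Theorem B.** *Let $R$ be any ring, and suppose $\operatorname{pd}_R S_j^{-1}R\le1$ for $j=1,\dots,m$. The following are equivalent for an $R$-module $F$.*

1. *$F$ is $\mathbf S^\times$-strongly flat.*
2. *$F$ is flat, and $R_{J,\mathbf s}\otimes F$ is projective over $R_{J,\mathbf s}$ for all $J$ and $\mathbf s$.*
3. *$F$ is a direct summand of a module of type $(S_J^{-1}R)_{J\subset[m]}$.*

*Thus both Optimistic Conjectures hold. For $m=1$ the hypothesis is necessary: for an arbitrary multiplicative subset $S$, if 2 implies 1, then $\operatorname{pd}_RS^{-1}R\le1$.*

No hypothesis is imposed on the products $S_J$. The necessity was known for subsets of nonzero-divisors [PS, Proposition 1.2].

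**Theorem C.** *Let $k$ be any field and $R$ a quotient of $k[t_1,\dots,t_n]$. For $J\subset[n]$, put $t_J=(t_j)_{j\in J}$ and $U_J=k(t_J)\otimes_{k[t_J]}R$. Every flat $R$-module is a direct summand of a module of type $(U_J)_{J\subset[n]}$.*

For example, every flat $\mathbb C[x,y]$-module is a summand of a module with four layers, free over $\mathbb C[x,y]$, $\mathbb C(y)[x]$, $\mathbb C(x)[y]$ and $\mathbb C(x,y)$ respectively.

**Theorem D.** *In (a) and (b), let $R$ be Noetherian of dimension $d<\infty$ with countable spectrum.*

*(a) Every flat module is a direct summand of a module $G$ with a filtration $G_0\subset\dots\subset G_d=G$, where $G_0$ is free and $G_i/G_{i-1}$ is a direct sum of modules $R_{\mathfrak p}$ with $\dim R/\mathfrak p=i$.*

*(b) There is a set $\mathcal L$ of at most $d(d+1)/2$ localizations such that $\langle\mathcal L\rangle$ is the class of all flat modules.*

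*(c) Let $k$ be any field. If all flat modules over $k[x_1,\dots,x_d]$ are $\mathbf S^\times$-strongly flat for subsets $S_1,\dots,S_m$, then $m\ge\mu(d)$.*

So the number $\mu(d)$ in [PS, Theorem 1.16] is optimal for every $d$, and the quadratic order of growth in (b) is optimal too.

## 2. Preliminaries

We work in the derived category $\mathsf D(R)$. Write $\mathsf D^{\le n}$ for the complexes with no cohomology in degrees greater than $n$. Unadorned $\otimes$, $\operatorname{Ext}$ and $\operatorname{RHom}$ are over $R$.

Let $K(s)$ be the complex $R\xrightarrow{s}R$ in degrees $-1,0$. For a finite sequence $\mathbf a$, let $K(\mathbf a)=\bigotimes_iK(a_i)$, with $K(\varnothing)=R$. We use the following standard facts.

**(F1)** We have $\operatorname{RHom}(A,X)\otimes K(\mathbf a)\cong\operatorname{RHom}(A,X\otimes K(\mathbf a))$. The ideal $(\mathbf a)$ kills the cohomology of $X\otimes K(\mathbf a)$. If $X\in\mathsf D^{\le n}$, then $X\otimes K(\mathbf a)\in\mathsf D^{\le n}$, and its $n$-th cohomology is $H^n(X)/\mathbf aH^n(X)$.

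**(F2)** For all $X$ and $n$, the module $H^n(X)/sH^n(X)$ embeds in $H^n(X\otimes K(s))$. There is a distinguished triangle $K(s)\to K(st)\to K(t)\to K(s)[1]$.

**(F3)** If $\operatorname{pd}A\le1$, there are exact sequences
$$0\to\operatorname{Ext}^1(A,H^{n-1}X)\to H^n\operatorname{RHom}(A,X)\to\operatorname{Hom}(A,H^nX)\to0.$$
Localizations at countable subsets have projective dimension at most $1$.

**(F4)** If $F$ is flat, $B$ is an $R$-algebra and $N$ is a $B$-module, then $\operatorname{Ext}^i_R(F,N)=\operatorname{Ext}^i_B(B\otimes F,N)$. In particular, $\operatorname{pd}_B(B\otimes F)\le\operatorname{pd}_RF$. Also, $\operatorname{RHom}(U,N)=N$ for a localization $U$ and a $U$-module $N$.

**(F5)** If $\mathcal L$ consists of flat modules and $F\in\langle\mathcal L\rangle$, then $F$ is flat, and $B\otimes F\in\langle B\otimes\mathcal L\rangle$ over any $R$-algebra $B$. If all members of $B\otimes\mathcal L$ are projective over $B$, so is $B\otimes F$.

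**Lemma 2.1.** *Let $F$ be flat, $C$ a module, $U$ a localization, and $B=U/\mathbf aU$. Suppose $B\otimes F$ is projective over $B$ and $Z=\operatorname{RHom}(U,C)\otimes K(\mathbf a)\in\mathsf D^{\le0}$. Then*
$$\operatorname{RHom}(U,\operatorname{RHom}(F,C))\otimes K(\mathbf a)\in\mathsf D^{\le0}.$$

*Proof.* The displayed complex is $\operatorname{RHom}(F,Z)$. The complex $Z$ has finitely many nonzero cohomology modules. They are $B$-modules and lie in degrees $\le0$. By (F4), $\operatorname{Ext}^{>0}(F,-)$ vanishes on each of them. Apply the truncation triangles of $Z$. ∎

The next lemma is the classical Auslander–Eklof argument, adapted to transition maps that need not be injective.

**Lemma 2.2.** *Let $(U_\alpha)_{\alpha\le\lambda}$ be a direct system of modules indexed by ordinals, with $U_\beta=\varinjlim_{\alpha<\beta}U_\alpha$ at limit ordinals. Let $Y\in\mathsf D(R)$. If*
$$\operatorname{RHom}(\operatorname{cone}(U_\alpha\to U_{\alpha+1}),Y)\in\mathsf D^{\le1}\quad\text{for all }\alpha<\lambda,$$
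*then $\operatorname{RHom}(\operatorname{cone}(U_0\to U_\lambda),Y)\in\mathsf D^{\le1}$.*

*Proof.* Put $A_\alpha=\operatorname{cone}(U_0\to U_\alpha)$. We construct a chain of complexes $P_\alpha$ with compatible quasi-isomorphisms $P_\alpha\to A_\alpha$. Set $P_0=0$. Let $P_{\alpha+1}$ be the mapping cylinder of $P_\alpha\to A_{\alpha+1}$. At limit ordinals take unions, which works because direct limits are exact. Each inclusion $P_\alpha\subset P_{\alpha+1}$ splits degreewise, and its cokernel is quasi-isomorphic to $\operatorname{cone}(U_\alpha\to U_{\alpha+1})$.

Represent $Y$ by a K-injective complex. Let $f:P_\lambda\to Y[n]$ be a chain map with $n\ge2$. We construct compatible null-homotopies $h_\alpha$ of $f|_{P_\alpha}$, taking unions at limit ordinals.

Given $h_\alpha$, extend it to a graded map $h$ on $P_{\alpha+1}$. The chain map $f-(dh+hd)$ on $P_{\alpha+1}$ factors through $P_{\alpha+1}/P_\alpha$, where it is null-homotopic by hypothesis. Adding such a null-homotopy to $h$ gives $h_{\alpha+1}$. Hence $f$ is null-homotopic. ∎

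We also need two standard constructions from the theory of cotorsion pairs. The second is Salce's pushout argument; see [GT].

**Lemma 2.3.** *(a) Let $M$ be a module and $\mathcal L$ a set of modules. There is an exact sequence $0\to M\to M'\to L\to0$, with $L$ a direct sum of members of $\mathcal L$, such that $\operatorname{Ext}^1(U,M)\to\operatorname{Ext}^1(U,M')$ is zero for all $U\in\mathcal L$. If $\mathcal L=\{U\}$ with $U$ a localization, then $\operatorname{Ext}^1(U,M')=0$.*

*(b) Let $0\to M\to P\to F\to0$ be exact, and let $M\subset C$ with $\operatorname{Ext}^1(F,C)=0$. Then $F$ is a direct summand of a module $G$ fitting in an exact sequence $0\to P\to G\to C/M\to0$.*

*Proof.* (a) Take one summand $U$ of $L$ for each pair $(U,\xi)$ with $U\in\mathcal L$ and $\xi\in\operatorname{Ext}^1(U,M)$. Take the extension whose components are these classes $\xi$. The last assertion follows because $\operatorname{Ext}^1(U,L)=0$ by (F4).

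(b) Let $G$ be the pushout of $P\leftarrow M\to C$. The sequence $0\to C\to G\to F\to0$ splits. ∎

## 3. Arbitrary Noetherian rings

The obstacle to removing countability is that localizations can have projective dimension greater than $1$. We get around it by inverting one element at a time.

Given a multiplicative subset $S$, well-order it as $\{s_\alpha:\alpha<\lambda\}$. Let $U_\alpha$ be obtained from $R$ by inverting all $s_\beta$ with $\beta<\alpha$. Then
$$U_0=R,\qquad U_{\alpha+1}=U_\alpha[s_\alpha^{-1}],\qquad U_\lambda=S^{-1}R,$$
and the system is continuous at limit ordinals. The next two propositions use this chain and hold over any ring.

**Proposition 3.1.** *If $\operatorname{Ext}^1(T^{-1}R,C)=0$ for every multiplicative subset $T\subset S$, then $\operatorname{Ext}^n(S^{-1}R,C)=0$ for all $n\ge1$.*

*Proof.* We show by induction that $X_\alpha=\operatorname{RHom}(U_\alpha,C)$ lies in $\mathsf D^{\le0}$. This is clear for $\alpha=0$. Since $H^1(X_\alpha)=0$ by hypothesis, it suffices at each step to show $X_\alpha\in\mathsf D^{\le1}$.

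At a successor step, $X_{\alpha+1}=\operatorname{RHom}(R[s_\alpha^{-1}],X_\alpha)\in\mathsf D^{\le1}$ by (F3).

Let $\beta$ be a limit ordinal. For $\alpha<\beta$, the induction hypothesis gives
$$\operatorname{RHom}(\operatorname{cone}(U_\alpha\to U_{\alpha+1}),C)\cong\operatorname{cone}(X_{\alpha+1}\to X_\alpha)[-1]\in\mathsf D^{\le1}.$$
By Lemma 2.2, $W=\operatorname{RHom}(\operatorname{cone}(R\to U_\beta),C)\in\mathsf D^{\le1}$. The triangle $W\to X_\beta\to C\to W[1]$ gives $X_\beta\in\mathsf D^{\le1}$. ∎

**Proposition 3.2.** *Let $Y\in\mathsf D(R)$. Suppose that $\operatorname{RHom}(S^{-1}R,Y)\in\mathsf D^{\le0}$, and that*
$$\operatorname{RHom}(T^{-1}R,Y)\otimes K(s)\in\mathsf D^{\le0}$$
*for all $s\in S$ and all multiplicative subsets $T\subset S$. Then $Y\in\mathsf D^{\le0}$.*

*Proof.* Fix $\alpha<\lambda$ and write $s=s_\alpha$. The module $U_{\alpha+1}$ is the direct limit of
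$$U_\alpha\xrightarrow{s}U_\alpha\xrightarrow{s}U_\alpha\to\cdots.$$
Each transition map has cone $U_\alpha\otimes K(s)$, and
$$\operatorname{RHom}(U_\alpha\otimes K(s),Y)\cong\bigl(\operatorname{RHom}(U_\alpha,Y)\otimes K(s)\bigr)[-1]\in\mathsf D^{\le1}.$$
Lemma 2.2 gives $\operatorname{RHom}(\operatorname{cone}(U_\alpha\to U_{\alpha+1}),Y)\in\mathsf D^{\le1}$.

A second application of Lemma 2.2 gives $W=\operatorname{RHom}(\operatorname{cone}(R\to S^{-1}R),Y)\in\mathsf D^{\le1}$. For $n\ge1$, both ends of the exact sequence
$$H^n\operatorname{RHom}(S^{-1}R,Y)\to H^n(Y)\to H^{n+1}(W)$$
therefore vanish. ∎

We now use Noetherian induction, as in [PS], but with Koszul complexes in place of quotient rings.

**Proposition 3.3.** *Suppose $\operatorname{Spec}R$ is a Noetherian space. Fix an infinite cardinal $\kappa$ and a module $C$, and let $\mathcal F$ be the class of flat modules with at most $\kappa$ generators.*

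*Suppose that for every $F\in\mathcal F$ and every finite sequence $\mathbf a$ with $\mathfrak p=\sqrt{(\mathbf a)}$ prime, there is a multiplicative subset $S\subset R\setminus\mathfrak p$ with $|S|\le\kappa$ such that:*

*(i) $S^{-1}(F/\mathbf aF)$ is projective over $S^{-1}(R/(\mathbf a))$;*

*(ii) $\operatorname{RHom}(S^{-1}R,C)\otimes K(\mathbf a)\in\mathsf D^{\le0}$.*

*Then $\operatorname{Ext}^n(F,C)=0$ for all $F\in\mathcal F$ and $n\ge1$.*

*Proof.* Put $Y(F,\mathbf a)=\operatorname{RHom}(F,C)\otimes K(\mathbf a)$. We prove that $Y(F,\mathbf a)\in\mathsf D^{\le0}$ for all $F\in\mathcal F$ and all $\mathbf a$. The empty sequence then gives the proposition.

Radical ideals satisfy the ascending chain condition. So, given $\mathbf a$, we may assume the claim for all members of $\mathcal F$ and all sequences with strictly larger radical. Fix $F\in\mathcal F$, and put $Y=Y(F,\mathbf a)$ and $I=\sqrt{(\mathbf a)}$. If $I=R$, then $Y=0$.

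Suppose $I$ is proper and not prime. Choose $f,g\notin I$ with $fg\in I$. Replacing them by powers, we may assume $fg\in(\mathbf a)$. By induction, $Y\otimes K(f)$ and $Y\otimes K(g)$ lie in $\mathsf D^{\le0}$. By (F2), so does $Y\otimes K(fg)$. Since $fg$ kills $H^n(Y)$, this module embeds in $H^n(Y\otimes K(fg))$. Hence $Y\in\mathsf D^{\le0}$.

Suppose $I$ is prime, and choose $S$ as in the hypothesis. Lemma 2.1 gives $\operatorname{RHom}(S^{-1}R,Y)\in\mathsf D^{\le0}$. For a multiplicative subset $T\subset S$ and $s\in S$, we have
$$\operatorname{RHom}(T^{-1}R,Y)\otimes K(s)\cong Y(T^{-1}F,(\mathbf a,s)).$$
This lies in $\mathsf D^{\le0}$ by induction, because $T^{-1}F\in\mathcal F$ and $s\notin I$. Proposition 3.2 gives $Y\in\mathsf D^{\le0}$. ∎

**Proof of Theorem A.** By (1), it suffices to prove the last assertion. Let $C$ satisfy $\operatorname{Ext}^1(S^{-1}R,C)=0$ whenever $|S|\le\kappa$. We verify the hypotheses of Proposition 3.3.

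By Proposition 3.1 and (F1), condition (ii) holds for every $S$ with $|S|\le\kappa$.

For (i) we spread out a basis, in the spirit of [HPS, Proposition 2.2]. Put $B=R/(\mathbf a)$ and $M=F/\mathbf aF$. The ring $B_{\mathfrak p}$ is Artinian local, so the flat module $M_{\mathfrak p}$ is free, of rank at most $\kappa$. Choose a map $\varphi:B^{(I)}\to M$ with $|I|\le\kappa$ that becomes an isomorphism at $\mathfrak p$.

Since $B$ is Noetherian, the kernel and cokernel of $\varphi$ have at most $\kappa$ generators. Each generator is killed by an element of $R\setminus\mathfrak p$. These elements generate a multiplicative subset $S$ with $|S|\le\kappa$ for which $S^{-1}\varphi$ is an isomorphism. This proves (i).

Thus $\operatorname{Ext}^1(F,C)=0$ for every flat $F$ with at most $\kappa$ generators. Apply (1). ∎

Recall that a ring is *perfect* if all its flat modules are projective. Consider the following condition, which holds for every Noetherian ring.

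> **(P)** For every finite sequence $\mathbf a$ with $\mathfrak p=\sqrt{(\mathbf a)}$ prime, the ring $R_{\mathfrak p}/\mathbf aR_{\mathfrak p}$ is perfect.

**Corollary 3.4.** *Suppose $\operatorname{Spec}R$ is Noetherian and (P) holds. Let $C$ be a module. Suppose that for every $\mathbf a$ whose radical $\mathfrak p$ is a nonmaximal prime, there is a multiplicative subset $S$ such that $S^{-1}(R/\mathfrak p)$ is a field and $\operatorname{RHom}(S^{-1}R,C)\otimes K(\mathbf a)\in\mathsf D^{\le0}$. Then $C$ is cotorsion.*

*Proof.* When $\mathfrak p$ is maximal, $S=\{1\}$ has the same two properties. In all cases, $S^{-1}(R/(\mathbf a))$ has exactly one prime ideal, so it equals the perfect ring $R_{\mathfrak p}/\mathbf aR_{\mathfrak p}$. Apply Proposition 3.3 for every infinite $\kappa\ge|R|$. ∎

**Theorem 3.5.** *Suppose $\operatorname{Spec}R$ is Noetherian. Every flat module is a direct summand of a transfinite extension of localizations if and only if (P) holds.*

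*Proof.* Sufficiency follows from (1), Proposition 3.1 and Corollary 3.4 with $S=R\setminus\mathfrak p$.

For necessity we adapt [HPS, Proposition 4.1]. The ring $B=R_{\mathfrak p}/\mathbf aR_{\mathfrak p}$ is local of dimension zero, so its only localizations are $B$ and $0$. By (F5), $B\otimes F$ is projective, hence free, for every flat $R$-module $F$.

Let $b_1,b_2,\dots$ lie in the maximal ideal $\mathfrak m$ of $B$. Up to units, they are images of elements $r_i\in R$. Take
$$F=\varinjlim\,(R\xrightarrow{r_1}R\xrightarrow{r_2}\cdots).$$
The free module $B\otimes F$ equals $\mathfrak m(B\otimes F)$, so it is zero. Hence $b_1\cdots b_n=0$ for some $n$. Thus $\mathfrak m$ is T-nilpotent, and $B$ is perfect by Bass's theorem [Ba]. ∎

## 4. The Optimistic Conjectures and affine algebras

We use the following known result, valid over any ring.

> **Divisibility theorem** [P, Section 4]. If $\operatorname{pd}_RS^{-1}R\le1$ and $D$ is a module with $sD=D$ for all $s\in S$, then $D$ is a quotient of an $S^{-1}R$-module.

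For subsets of nonzero-divisors this is due to Angeleri Hügel, Herbera and Trlifaj [AHT]. In [P] it is proved for all flat epimorphisms of projective dimension at most $1$, by an argument credited to Bazzoni. It yields a Nakayama lemma for complexes.

**Lemma 4.1.** *Suppose $\operatorname{pd}_RS^{-1}R\le1$, and let $Y\in\mathsf D(R)$. If $\operatorname{RHom}(S^{-1}R,Y)\in\mathsf D^{\le0}$ and $Y\otimes K(s)\in\mathsf D^{\le0}$ for all $s\in S$, then $Y\in\mathsf D^{\le0}$.*

*Proof.* Let $n\ge1$ and $D=H^n(Y)$. By (F2), $sD=D$ for all $s\in S$. So $D$ is a quotient of a direct sum of copies of $S^{-1}R$. By (F3), $\operatorname{Hom}(S^{-1}R,D)=0$. Hence $D=0$. ∎

To prove Theorems B and C together, we let each multiplicative subset depend on which of the earlier ones were inverted.

A *tree* $\mathcal T$ of depth $m$ over $R$ consists of multiplicative subsets $S_{J,j}\subset R$, for $j\in[m]$ and $J\subset[j-1]$, subject to the following condition. Define localizations $U_J$, for all $J\subset[m]$, by
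$$U_\varnothing=R,\qquad U_{J\cup\{j\}}=S_{J,j}^{-1}U_J\quad(J\subset[j-1]).$$
We require $\operatorname{pd}_{U_J}U_{J\cup\{j\}}\le1$ whenever $J\subset[j-1]$.

For $J\subset[m]$, a *$J$-sequence* is a family $\mathbf s=(s_i)_{i\in[m]\setminus J}$ with $s_i\in S_{J\cap[i-1],\,i}$. A complex $Y$ is *$\mathcal T$-good* if
$$\operatorname{RHom}(U_J,Y)\otimes K(\mathbf s)\in\mathsf D^{\le0}$$
for all $J\subset[m]$ and all $J$-sequences $\mathbf s$.

**Lemma 4.2.** *(a) Every $\mathcal T$-good complex lies in $\mathsf D^{\le0}$.*

*(b) Every module $M$ embeds in a $\mathcal T$-good module $C$ such that $C/M$ is of type $(U_J)_{\varnothing\ne J\subset[m]}$.*

*Proof.* We use induction on $m$, for all rings at once. If $m=0$, a complex is good exactly when it lies in $\mathsf D^{\le0}$, and we take $C=M$.

Let $m\ge1$, and put $S=S_{\varnothing,1}$ and $U=S^{-1}R$. There are two trees of depth $m-1$, indexed by $\{2,\dots,m\}$:

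- the tree $\mathcal T'$ over $R$, formed by the $S_{J,j}$ with $1\notin J$ and $j\ge2$;
- the tree $\mathcal T''$ over $U$, formed by the images of the $S_{J,j}$ with $1\in J$.

When $1\in J$, we have $\operatorname{RHom}_R(U_J,Y)=\operatorname{RHom}_U(U_J,\operatorname{RHom}_R(U,Y))$. Separating the cases $1\notin J$ and $1\in J$ therefore gives:

> $(*)$ $Y$ is $\mathcal T$-good if and only if $Y\otimes K(s)$ is $\mathcal T'$-good for all $s\in S$ and $\operatorname{RHom}(U,Y)\in\mathsf D(U)$ is $\mathcal T''$-good.

Part (a) follows from $(*)$, the induction hypothesis and Lemma 4.1.

For (b), we enlarge $M$ in three steps.

*Step 1.* By induction, embed $M$ in a $\mathcal T'$-good module $M_1$ with $M_1/M$ of type $(U_J)_{\varnothing\ne J\subset\{2,\dots,m\}}$.

*Step 2.* By Lemma 2.3(a), embed $M_1$ in $M_2$ so that $M_2/M_1$ is a free $U$-module and $\operatorname{Ext}^1(U,M_2)=0$. Since $\operatorname{pd}U\le1$, the complex $\operatorname{RHom}(U,M_2)$ is just the $U$-module $N=\operatorname{Hom}(U,M_2)$.

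*Step 3.* By induction over the ring $U$, embed $N$ in a $\mathcal T''$-good $U$-module $N'$ with $L=N'/N$ of type $(U_J)_{J\supsetneq\{1\}}$. Push out along the evaluation map $N\to M_2$ to get a diagram with exact rows:
$$\begin{array}{ccccccccc}
0&\to&N&\to&N'&\to&L&\to&0\\
&&\downarrow&&\downarrow&&\|\\
0&\to&M_2&\to&C&\to&L&\to&0.
\end{array}$$

The chain $M\subset M_1\subset M_2\subset C$ shows that $C/M$ has the required type. It remains to check the two conditions in $(*)$.

After applying $\operatorname{RHom}(U,-)$ to the diagram, the outer vertical maps become isomorphisms. Hence $\operatorname{RHom}(U,C)\cong\operatorname{RHom}(U,N')=N'$ in $\mathsf D(U)$, and this is $\mathcal T''$-good.

Every $s\in S$ acts invertibly on $C/M_1$, so $C\otimes K(s)\cong M_1\otimes K(s)$. This complex is $\mathcal T'$-good by (F1), because $M_1$ is. ∎

**Theorem 4.3.** *Let $\mathcal T$ be a tree and $F$ a flat module. Suppose $(U_J/\mathbf sU_J)\otimes F$ is projective over $U_J/\mathbf sU_J$ for all $J$ and all $J$-sequences $\mathbf s$. Then $F$ is a direct summand of a module of type $(U_J)_{J\subset[m]}$.*

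*Proof.* Choose an exact sequence $0\to M\to P\to F\to0$ with $P$ free, and embed $M\subset C$ as in Lemma 4.2(b). By Lemma 2.1, $\operatorname{RHom}(F,C)$ is $\mathcal T$-good. By Lemma 4.2(a), $\operatorname{Ext}^1(F,C)=0$. Apply Lemma 2.3(b). ∎

**Proof of Theorem B.** The implication 3 ⇒ 1 is clear.

For 1 ⇒ 2, note that $R_{J,\mathbf s}\otimes S_I^{-1}R$ equals $R_{J,\mathbf s}$ if $I\subset J$ and is zero otherwise. Apply (F5).

For 2 ⇒ 3, put $S_{J,j}=S_j$. This is a tree by (F4), and $U_J=S_J^{-1}R$. Apply Theorem 4.3.

Finally, let $S$ be arbitrary, put $U=S^{-1}R$, and suppose that 2 implies 1. Choose an exact sequence $0\to H\to P\to U\to0$ with $P$ free. Then $H$ is flat, $H/sH\cong P/sP$ for $s\in S$, and $S^{-1}H$ is a summand of $S^{-1}P$. Hence $H\in\langle U\rangle$.

For any module $M$, Lemma 2.3(a) gives an exact sequence $0\to M\to C\to U^{(I)}\to0$ with $\operatorname{Ext}^1(U,C)=0$. Since $\operatorname{Ext}^1(U,U^{(I)})=0$, we obtain
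$$\operatorname{Ext}^2(U,M)\hookrightarrow\operatorname{Ext}^2(U,C)=\operatorname{Ext}^1(H,C)=0.$$
Thus $\operatorname{pd}U\le1$. ∎

**Proof of Theorem C.** Let $S_{J,j}$ be the image in $R$ of $k[t_J,t_j]\setminus\{0\}$. The resulting localizations are the $U_J$ in the statement. For $J\subset[j-1]$,
$$U_{J\cup\{j\}}=U_J\otimes_{k(t_J)[t_j]}k(t_J,t_j).$$
This is a base change of a flat module over a principal ideal domain. By (F4), it has projective dimension at most $1$ over $U_J$. So the $S_{J,j}$ form a tree.

If $\mathbf s$ is a $J$-sequence, each $s_i$ comes from a nonzero polynomial $f_i\in k(t_J)[t_i]$. Hence $U_J/\mathbf sU_J$ is a quotient of
$$k(t_J)[t_i:i\notin J]\,/\,(f_i:i\notin J),$$
which is finite-dimensional over $k(t_J)$. So $U_J/\mathbf sU_J$ is Artinian, and all its flat modules are projective. Theorem 4.3 therefore applies to every flat $R$-module. ∎

Lemma 4.1 also removes the bounded torsion hypothesis from [PS, Main Lemma 1.23].

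**Corollary 4.4.** *Let $S$ be a countable multiplicative subset of any ring $R$. A flat module $F$ is quite flat if and only if $S^{-1}F$ is quite flat over $S^{-1}R$ and $F/sF$ is quite flat over $R/sR$ for all $s\in S$.*

*Proof.* Necessity is (F5). For sufficiency, let $C$ be almost cotorsion and put $Y=\operatorname{RHom}(F,C)$. By [PS, Lemmas 5.6, 8.1 and 8.4], quite flat modules have projective dimension at most $1$, and $\operatorname{Hom}(S^{-1}R,C)$ and $C/sC$ are almost cotorsion over $S^{-1}R$ and $R/sR$ respectively.

Since $\operatorname{RHom}(S^{-1}R,C)=\operatorname{Hom}(S^{-1}R,C)$, fact (F4) gives $\operatorname{RHom}(S^{-1}R,Y)\in\mathsf D^{\le0}$. The cohomology of $C\otimes K(s)$ consists of $C/sC$ in degree $0$ and an $R/sR$-module in degree $-1$. As $\operatorname{pd}_{R/sR}F/sF\le1$, fact (F4) also gives $Y\otimes K(s)\in\mathsf D^{\le0}$. By Lemma 4.1, $\operatorname{Ext}^1(F,C)=0$. ∎

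## 5. Proof of Theorem D

### Part (a)

Since the spectrum is countable, each $R_{\mathfrak p}$ is a localization at a countable subset: invert one element of $\mathfrak q\setminus\mathfrak p$ for each prime $\mathfrak q\not\subset\mathfrak p$. Hence $\operatorname{pd}R_{\mathfrak p}\le1$.

Let $F$ be flat, and choose an exact sequence $0\to M_0\to P\to F\to0$ with $P$ free. For $i=1,\dots,d$, apply Lemma 2.3(a) to $M_{i-1}$ and the set $\{R_{\mathfrak p}:\dim R/\mathfrak p=i\}$. This gives exact sequences
$$0\to M_{i-1}\to M_i\to L_i\to0.$$
By Lemma 2.3(b), it suffices to show that $M_d$ is cotorsion.

Let $\sqrt{(\mathbf a)}=\mathfrak p$ be prime with $\dim R/\mathfrak p=i\ge1$. Since $\operatorname{pd}R_{\mathfrak p}\le1$, we have a right exact functor
$$E(N)=\operatorname{Ext}^1(R_{\mathfrak p},N)\otimes R/(\mathbf a)\cong\operatorname{Ext}^1(R_{\mathfrak p},N/\mathbf aN).$$

If $\dim R/\mathfrak q\ge i$ and $\mathfrak q\ne\mathfrak p$, then $\mathfrak p\not\subset\mathfrak q$, so $R_{\mathfrak q}/\mathbf aR_{\mathfrak q}=0$. Thus, for $j\ge i$, the module $L_j/\mathbf aL_j$ is an $R_{\mathfrak p}$-module, and $E(L_j)=0$. It follows that all the maps
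$$E(M_{i-1})\to E(M_i)\to\dots\to E(M_d)$$
are surjective. The first is zero by construction, so $E(M_d)=0$.

By (F1), $\operatorname{RHom}(R_{\mathfrak p},M_d)\otimes K(\mathbf a)\in\mathsf D^{\le0}$. Corollary 3.4 shows that $M_d$ is cotorsion. ∎

### Part (b)

We use a variant of the prime avoidance construction in [PS, Section 6]. Fix $1\le l\le d$, and list the primes of height $l$ as $\mathfrak q_0,\mathfrak q_1,\dots$, with repetitions if necessary.

For $n\ge0$, choose $s_n\in\mathfrak q_{\lfloor n/l\rfloor}$ outside every prime of height less than $l$ that is minimal over an ideal generated by a subset of $\{s_0,\dots,s_{n-1}\}$. The empty subset is included. There are finitely many such primes and none contains $\mathfrak q_{\lfloor n/l\rfloor}$, so the choice is possible.

We claim that a prime of height $h<l$ contains $s_n$ for at most $h$ indices $n$. Suppose it contains $s_{n_0},\dots,s_{n_h}$ with $n_0<\dots<n_h$. By induction on $h$, it is minimal over the first $h$ of these elements. This contradicts the choice of $s_{n_h}$.

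For $0\le j<l$, let $S_{l,j}$ be the multiplicative subset generated by the $s_n$ with $n\equiv j\pmod l$. As $l$ varies, we obtain $d(d+1)/2$ countable multiplicative subsets.

A nonmaximal prime $\mathfrak p$ has height $l-1$ for some $l\le d$. By the claim, it misses some $S_{l,j}$. Every prime strictly containing $\mathfrak p$ contains a prime of height $l$, and hence meets $S_{l,j}$. So $S_{l,j}^{-1}(R/\mathfrak p)$ is a field.

Each $S_{l,j}^{-1}R$ has projective dimension at most $1$. By Corollary 3.4, a module $C$ with $\operatorname{Ext}^1(S_{l,j}^{-1}R,C)=0$ for all $l,j$ is therefore cotorsion. Apply (1). ∎

### Part (c)

Let $R=k[x_1,\dots,x_d]$. The argument extends an obstruction noted for $d=3$ in [PS, Section 6]. For a prime $\mathfrak p$, put
$$\phi(\mathfrak p)=\{j\in[m]:S_j\cap\mathfrak p\ne\varnothing\}.$$

*Step 1. If $\mathfrak p\subsetneq\mathfrak q$, then $\phi(\mathfrak p)\subsetneq\phi(\mathfrak q)$.*

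Apply (F5) to the flat module $R_{\mathfrak p}$ and the algebra $R/\mathfrak p$. The fraction field $Q$ of $R/\mathfrak p$ is then a summand of a transfinite extension $G=\bigcup G_\alpha$ of modules $S_J^{-1}(R/\mathfrak p)$. These are submodules of $Q$, so they are torsion-free over $R/\mathfrak p$.

The least ordinal at which the filtration meets $Q$ nontrivially is a successor $\alpha+1$. Since $Q$ has rank one and $G/G_{\alpha+1}$ is torsion-free, $Q\subset G_{\alpha+1}$. So $Q$ embeds in some $S_J^{-1}(R/\mathfrak p)\subset Q$, which forces $S_J^{-1}(R/\mathfrak p)=Q$. Thus $S_J$ misses $\mathfrak p$ and meets $\mathfrak q$, and some $j\in J$ lies in $\phi(\mathfrak q)\setminus\phi(\mathfrak p)$.

*Step 2. Any finitely many primes $\mathfrak q_1,\dots,\mathfrak q_r$ of height $h+1$ contain a common prime of height $h$.*

Let $\Omega$ be an algebraically closed field of transcendence degree $d-h-1$ over $k$. Choose $k$-algebra maps $\psi_i:R\to\Omega$ with kernels $\mathfrak q_i$, and distinct elements $c_i\in\Omega$. Lagrange interpolation on the generators $x_j$ gives a $k$-algebra map $\psi:R\to\Omega[z]$ that specializes to $\psi_i$ at $z=c_i$.

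The kernel of $\psi$ is a prime contained in every $\mathfrak q_i$. The image has transcendence degree at most $d-h$, so the kernel has height at least $h$. It therefore contains a prime of height $h$.

*Step 3. Counting.*

Put $A_h=\bigcap_{\operatorname{ht}\mathfrak p=h}\phi(\mathfrak p)$ for $0\le h\le d$, and $A_{d+1}=[m]$. Fix $1\le h\le d$. There is a prime $\mathfrak q$ of height $h$ with
$$A_{h-1}\subset\phi(\mathfrak q)\subset A_{h+1}.$$
Indeed, the first inclusion holds for every prime of height $h$. The second is automatic if $h=d$. If $h<d$, write the finite set $A_{h+1}$ as an intersection of finitely many sets $\phi(\mathfrak q_i)$ with $\operatorname{ht}\mathfrak q_i=h+1$, and apply Step 2.

Suppose $|\phi(\mathfrak q)\setminus A_{h-1}|\le h-1$. Choose $s_j\in S_j\cap\mathfrak q$ for each $j$ in this difference. By Krull's height theorem, these elements lie in a prime of height at most $h-1$ inside $\mathfrak q$. Since $R$ is a catenary domain, they lie in a prime $\mathfrak p\subset\mathfrak q$ of height exactly $h-1$. Then $\phi(\mathfrak p)$ contains both $A_{h-1}$ and $\phi(\mathfrak q)\setminus A_{h-1}$, contradicting Step 1.

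Hence $|A_{h+1}|\ge|A_{h-1}|+h$. Applying this for $h=d,d-2,\dots$ gives
$$m=|A_{d+1}|\ge d+(d-2)+\cdots=\mu(d).\qquad∎$$
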